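\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\done}{\hfill{$\square$}\medskip}

\begin{document}

\title{Saturated Negative Feedback Loops of Any Order\\
Have an Almost Globally Attracting Limit Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cyclic variation diminishing property explains why trajectories of many
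feedback loops approach periodic orbits. It does not say how many such orbits
there are, or whether they are stable. We answer these questions for a chain of
first-order lags closed by negative feedback through a saturation. The number of
lags and their time constants are arbitrary. For every gain above the linear
stability threshold, there is exactly one periodic orbit along which the vector
of derivatives has at most one sign variation. This orbit is exponentially
stable, and it attracts almost every trajectory. Thus, the qualitative prediction
of the describing function method is correct for this entire class of systems.
\end{abstract}

\section{Introduction}

Let $\M^+$ be the set of real tridiagonal $n\times n$ matrices whose super- and
sub-diagonal entries are positive. Smillie~\cite{smillie} proved that if the
Jacobian of a nonlinear system always lies in $\M^+$, then its bounded
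trajectories converge to equilibria. The underlying reason is that the
variational equation is a totally positive differential
system~(TPDS)~\cite{schwarz,ms}. Ben Avraham, Sharon, Zarai and
Margaliot~\cite{cvdds} characterized the linear systems that diminish the
\emph{cyclic} number of sign variations, and asked what this property of the
variational equation implies for the nonlinear system.

When a chain is closed into a ring, the available general results are of
Poincar\'e--Bendixson type~\cite{mps,wm,wyz}. For negative feedback, an unstable
equilibrium forces a periodic orbit~\cite{htw,ilw}. Katz, Giordano and
Margaliot~\cite{kgm} showed that every trajectory starting in an explicit set of
positive measure converges to \emph{some} periodic orbit. None of these results
shows that different initial conditions lead to the same orbit, and neither does
dominance analysis~\cite[Remark~5.1]{mfs}. Yet this is the property that allows a
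loop to serve as a clock.

Uniqueness is known for certain loops with step
nonlinearities~\cite{hastings,gp,fg}. It is also known for scalar first-order
delay equations~\cite{cao}, and for some rings of identical units that reduce to
them (see the survey in~\cite{ilw}). For a \emph{given} plant with a relay, global
stability of a limit cycle can sometimes be certified by solving linear matrix
inequalities~\cite{gmd}. The work closest to ours is that of Salinas-Varela, Stan
and Gon\c{c}alves~\cite{ssg}, who developed such numerical certificates for loops
with a saturation and applied them to a piecewise-linear Goodwin oscillator.

Here we consider the system
\be\label{eq:sys}
\begin{aligned}
\dot x_1&=-a_1x_1-k\sat(x_n),\\
\dot x_j&=-a_jx_j+x_{j-1},\qquad j=2,\dots,n,
\end{aligned}
\ee
where $n\ge3$, the rates $a_j$ and the gain $k$ are positive, and
$\sat(s):=\max\{-1,\min\{s,1\}\}$. Equivalently, $P(D)x_n+k\sat(x_n)=0$, with
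$D:=d/dt$ and $P(s):=\prod_{j=1}^n(s+a_j)$. We prove that whenever the
linearization at the origin has an eigenvalue with a positive real part, a single
exponentially stable periodic orbit attracts almost every trajectory
(Thm.~\ref{thm:main}). We are not aware of an earlier theorem of this kind that
covers a continuous nonlinearity for all orders, rates and gains.

The main step is to show that \emph{every} periodic solution whose derivative has
at most one sign variation is stable (Thm.~\ref{thm:stab}). We use the second
compound of the variational equation, as in~\cite{muldowney}, and compare it with
the radial vector field, as Massera~\cite{massera} did for Li\'enard's equation.
This reduces stability to the sign of one integral over a saturation interval. On
that interval the ring is cut, and the variational equation is that of an open
chain. We determine the sign from a new inequality for the open chain
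(Prop.~\ref{prop:chain}) and a reflection in time.

Section~\ref{sec:pre} collects the tools that we need. Section~\ref{sec:main}
contains the results, their proofs and two applications.
Section~\ref{sec:conc} lists the cases that remain open.

The transpose of $x$ is $x'$, and $e^1,\dots,e^n$ are the canonical vectors. For a
vector or a matrix, $B\ge0$ [$B\gg0$] means that all entries are nonnegative
[positive]. We write $\Pi x:=(x_{n-1},x_n)$, and $\omega(x)$ for the omega limit
set of a solution $x$. Permuting the rates changes~\eqref{eq:sys} only by a linear
change of coordinates, so we assume throughout that
\be\label{eq:order}
a_1\ge a_2\ge\dots\ge a_n>0 .
\ee

\section{Preliminaries}\label{sec:pre}

Let $A$ be the lower bidiagonal matrix with diagonal $-a_1,\dots,-a_n$ and ones on
the sub-diagonal. Then~\eqref{eq:sys} reads
$\dot x=f(x):=Ax-k\sat(x_n)e^1$. Let $A_c:=A-c\,e^1(e^n)'$. We will often use the
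linear system
\be\label{eq:ltv}
\dot z(t)=A_{c(t)}z(t),\qquad c:\R\to[0,k]\text{ measurable},
\ee
and its transition matrix $\Phi(t,t_0)$.

\subsection{Sign variations under negative feedback}

Let $s^-(z)$ be the number of sign changes in $z$ after its zero entries are
deleted, and let $s^+(z)$ be the largest number obtainable by assigning signs to
the zero entries. The function $s^-$ is lower semicontinuous, and $s^+$ is upper
semicontinuous. For $z\ne0$, let $N(z)$ be the smallest odd integer that is at
least $s^-(z)$. The following facts are standard (see~\cite{schwarz,cvdds,mps}).
We include a proof because $c$ may vanish on intervals.

\begin{Lemma}\label{lem:vdp}
Let $z$ be a nonzero solution of~\eqref{eq:ltv}.
\begin{enumerate}[(1)]
\item $N(z(t))$ is nonincreasing.
\item If the last $r$ entries of $z(t_0)$ vanish, then
$s^-(z(t))\ge s^-(z(t_0))+r$ for $t<t_0$ close to $t_0$. In particular, if
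$\Pi z(t_0)=0$ then $N(z(t))\ge N(z(t_0))+2$ for all $t<t_0$.
\item If $c>0$ on an interval, then the times at which $z$ has no zero entry are
dense in it.
\item If $c\equiv0$, then $s^-(z(t))$ is nonincreasing, and the first nonzero
entry of $z$ keeps its index and its sign. This holds for arbitrary real $a_j$.
\end{enumerate}
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:vdp}.}
The vector $(z,-z)\in\R^{2n}$ has $2N(z)$ cyclic sign variations, and it solves a
cyclic system with nonnegative couplings. If $c$ is continuous and positive, such
a system cannot increase the cyclic number of sign
variations~\cite[Thm.~6]{cvdds}. Approximating $c$ in $L^1$ and using lower
semicontinuity gives~(1). If $z_j(t_0)$ is the last nonzero entry, then
$z_{j+i}(t)\sim z_j(t_0)(t-t_0)^i/i!$, which gives~(2). If $c>0$ and one entry
vanishes on a subinterval, then going around the ring shows that all entries do.
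This gives~(3). Finally, $\exp(At)$ is lower triangular and totally nonnegative
for $t\ge0$~\cite{schwarz}, and a totally nonnegative matrix does not increase
$s^-$~\cite{karlin}. This gives~(4).\done

\subsection{Second compounds}

For $p,q\in\R^n$, let $p\wedge q$ be the vector with entries $p_iq_j-p_jq_i$,
$i<j$. Then
$\langle p\wedge q,v\wedge z\rangle=(p'v)(q'z)-(p'z)(q'v)$. The second compound of
a matrix $B$ is defined by $B^{(2)}(p\wedge q)=Bp\wedge Bq$. The matrix
$\Phi^{(2)}$ is the transition matrix of
\be\label{eq:comp}
\dot\zeta_{ij}=-(a_i+a_j)\zeta_{ij}+\zeta_{i-1,j}+\zeta_{i,j-1},
\qquad \zeta_{0j}:=c\,\zeta_{jn},\quad \zeta_{ii}:=0 .
\ee
The matrix of this system is Metzler, nondecreasing in $c$, and irreducible for
$c>0$. Hence, for $t\ge t_0$,
\be\label{eq:bounds}
e^{-2a_1(t-t_0)}I\le\Phi^{(2)}(t,t_0)\le\bigl(\exp(A_k(t-t_0))\bigr)^{(2)}
\ee
entrywise, and $\Phi^{(2)}(t,t_0)\gg0$ if $c=k$ on a subinterval of $[t_0,t]$.

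\begin{Lemma}\label{lem:wedge}
Suppose that $p\wedge q\gg0$. Then $s^+(v)\le1$ for every nonzero $v$ in the span
of $p$ and $q$. Also, no $z\ne0$ with $s^-(z)\le1$ is orthogonal to both $p$
and $q$.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:wedge}.}
The first assertion is~\cite[Prop.~1]{cvdds} for two vectors. For the second, we
may assume that $z_j\le0$ for $j<l$ and $z_j\ge0$ for $j>l$. The vector
$p_lq-q_lp$ is negative before entry $l$, zero there, and positive after it. If
$z$ is orthogonal to it then $z=z_le^l$. But $(p_l,q_l)\ne(0,0)$.\done

\subsection{Elementary properties of the loop}

Define $\nu_0>0$ and the \emph{critical gain} $k_0$ by
\[
\sum_{j=1}^n\arctan(\nu_0/a_j)=\pi,\qquad k_0:=|P(i\nu_0)| .
\]
The eigenvalues of $A_k$ are the roots of $P+k$. A root with $\re\lambda\ge0$ has
$|\im\lambda|\ge\nu_0$, so $A_k$ is Hurwitz for $k<k_0$, and has no eigenvalue with
a positive real part for $k=k_0$.

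Suppose that $k>k_0$. The curve $\sum_j\arg(\lambda+a_j)=\pi$ joins $i\nu_0$ to
infinity in the first quadrant, so it contains a root $\lambda$ with
$\re\lambda>0$. The corresponding left eigenvector has entries
$\ell_j=\prod_{i<j}(\lambda+a_i)$. Their arguments increase strictly within
$[0,\pi)$, so $\re\ell\wedge\im\ell\gg0$. By Lemma~\ref{lem:wedge}, there exists
$\delta>0$ such that
\be\label{eq:ell}
|\ell'z|\ge\delta|z|\quad\text{whenever } s^-(z)\le1 .
\ee

\begin{Lemma}\label{lem:basic}
System~\eqref{eq:sys} has the following properties.
\begin{enumerate}[(1)]
\item $f$ is a homeomorphism of $\R^n$, and solutions starting in a bounded set
are uniformly bounded for $t\ge0$.
\item The difference of two solutions satisfies~\eqref{eq:ltv}, with $c(t)>0$
whenever one of them has $|x_n(t)|<1$.
\item The flow $\varphi_t$ is $C^1$. Its derivative along a solution $x$ is the
transition matrix of~\eqref{eq:ltv} with $c=k$ when $|x_n|<1$ and $c=0$ otherwise.
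In particular, $\dot x$ solves this variational equation.
\item For every solution there exist $\tau,\varepsilon>0$ such that all entries of
$\Phi^{(2)}(t+\tau,t)$ lie in $[\varepsilon,1/\varepsilon]$ for all $t\ge0$.
\end{enumerate}
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:basic}.}
Eliminating $x_1,\dots,x_{n-1}$ from $f(x)=z$ equates $P(0)x_n+k\sat(x_n)$ to a
linear function of $z$. Also, $A$ is Hurwitz and $\sat$ is bounded. This
proves~(1). For~(2), let $c$ be the difference quotient of $k\sat$, and let $c=k$
where the two values of $x_n$ agree.

If $x_n=\pm1$ on a set of positive measure, then successively
$\dot x_n=\dots=\dot x_1=0$ almost everywhere on it. This is impossible, as $0$ is
the only equilibrium. Thus, the coefficient in~(2) converges almost everywhere to
the one in~(3) as both solutions approach $x$, and~(3) follows by bounded
convergence.

A bounded solution can satisfy $x_n\ge1/2$, or $x_n\le-1/2$, only for a bounded
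length of time, since the feedback then drives $x_n$ to the opposite sign. Its
speed is bounded. Hence there is a $\tau$ such that every interval of length
$\tau$ contains a subinterval of a fixed length on which $c=k$. Together
with~\eqref{eq:bounds}, this proves~(4).\done

\section{Main Results}\label{sec:main}

\begin{Definition}
A nonconstant periodic solution of~\eqref{eq:sys}, or its orbit, is called
\emph{slow} if $s^-(\dot x(t))\le1$ for all $t$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Consider~\eqref{eq:sys} with any $n\ge3$ and any rates~\eqref{eq:order}. If
$k<k_0$, then the origin is globally asymptotically stable. If $k>k_0$, then:
\begin{enumerate}[(1)]
\item there is exactly one slow periodic orbit $\Gamma$;
\item $\Gamma$ is exponentially orbitally stable, $\Gamma=-\Gamma$, and along
$\Gamma$ the variable $x_n$ has exactly two critical points per period;
\item a nonzero solution converges to $\Gamma$ if and only if
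$s^-(\dot x(t))\le1$ for some $t$;
\item the basin of attraction of $\Gamma$ is open, and its complement in $\R^n$ has
Lebesgue measure zero.
\end{enumerate}
\end{Theorem}

\begin{Example}
Let $a_1=\dots=a_n=1$. Then $k_0=\sec^n(\pi/n)$. If $n\ge7$ and
$k>\sec^n(3\pi/n)$, then the origin has at least four unstable eigenvalues, so
several oscillatory modes grow near it. Nevertheless, almost all trajectories end
on the same cycle.
\end{Example}

\begin{Remark}
The theorem does not exclude periodic orbits that are not slow. By~(4), none of
them is stable. At $k=k_0$ there is a continuum of small periodic orbits. The
assertion for $k<k_0$ follows by a known Bendixson-type
argument~\cite{lm,sanchez}, and is included to complete the picture.
\end{Remark}

The proof occupies the next four subsections.

\subsection{An inequality for the open chain}

Let $S(t):=\int_0^t\exp(As)e^1\,ds$ be the step response of the open chain. The
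next result compares it with a free response, at the moment when the last entry of
the free response returns to its initial value.

\begin{Proposition}\label{prop:chain}
Let $\dot\xi=A\xi$ with $\xi(0)\gg0$. Let $y:=-\dot\xi$ and $w_j:=y_j/\xi_j$.
Suppose that
\be\label{eq:wmono}
w_1(0)\ge w_2(0)\ge\dots\ge w_n(0),
\ee
and that $\xi_n(L)=\xi_n(0)$ for some $L>0$. Then $y(L)\gg0$, and the vector
$S(L)\wedge y(L)$ is nonnegative and nonzero.
\end{Proposition}

We first need a property of the impulse responses
$K_j(t):=(e^n)'\exp(At)e^j$. Write $K:=K_1=\dot S_n$. The functions $K_j$ and
$S_n$ are convolutions of log-concave functions, so they are log-concave on
$(0,\infty)$. The next lemma is where the ordering~\eqref{eq:order} matters.

\begin{Lemma}\label{lem:h}
Let $\dot\xi=A\xi$ with $\xi(0)\gg0$, and let $h:=K/\xi_n$. Then
$t\dot h(t)/h(t)$ is positive and nonincreasing on $(0,\infty)$.
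\end{Lemma}

{\sl Proof of Lemma~\ref{lem:h}.}
Call a function \emph{geometrically convex} if its logarithm is a convex function
of $\log t$, or if it is identically zero. Sums and products preserve this
property. Let $\vartheta:=t\,d/dt$ and $E_j:=tK_{j+1}/K_j$, with $K_{n+1}:=0$. We
show by downward induction that every $E_j$ is geometrically convex. This holds
for $E_n=0$.

Fix $j<n$ and write $E:=E_j$. Since $K_{j+1}=(D+a_j)K_j$,
\[
\phi:=\frac{\vartheta E}{E}=1+U-E,\qquad U:=E_{j+1}+(a_j-a_{j+1})t .
\]
The function $U$ is geometrically convex by~\eqref{eq:order} and the induction
hypothesis. Log-concavity of $K_j$ means that $E/t$ is nonincreasing, so
$\phi\le1$, that is, $U\le E$. Let $\eta:=\vartheta\phi=\vartheta U-E\phi$. Then
\[
\vartheta^2U\ge\frac{(\vartheta U)^2}{E}=\frac{(\eta+E\phi)^2}{E}
\ge2\eta\phi+E\phi^2,
\]
and therefore
\[
\vartheta\eta=\vartheta^2U-E\phi^2-E\eta\ge(2\phi-E)\eta .
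\]
The function $E$ is analytic at $t=0$, with $E(0)=n-j>0$, so $\phi,\eta\to0$ as
$t\to0$. If $\eta$ were negative somewhere, then it would be negative at all
earlier times, and $|\eta|$ would eventually grow as $t$ decreases to zero. Thus,
$\eta\ge0$, which completes the induction.

Now
\[
\frac1h=\sum_{j=1}^n\xi_j(0)\prod_{i<j}\frac{E_i}{t}
\]
is geometrically convex and nonincreasing. Hence $t\dot h/h$ is nonincreasing and
nonnegative. It cannot vanish, since $h$ is analytic and nonconstant.\done

{\sl Proof of Prop.~\ref{prop:chain}.}
We have $y_1=a_1\xi_1>0$, and $s^-(y(0))\le1$ by~\eqref{eq:wmono}. By Rolle's
theorem, $y_n(t_0)=0$ for some $t_0\in(0,L)$. Lemma~\ref{lem:vdp} gives
$s^-(y(t_0))=0$. Thus, $y(t_0)\ge0$ and $y(L)\gg0$.

\noindent{\sl Step 1.} We show that
\be\label{eq:key}
\frac{\dot y_n(L)}{y_n(L)}<\sigma:=\frac{K(L)}{S_n(L)} .
\ee
Write $w:=w_n$ and $\bar w:=w(L)>0$. The left-hand side of~\eqref{eq:key} equals
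$\dot w(L)/\bar w-\bar w$, so we may assume that $\dot w(L)>0$. Let
\[
\beta:=\dot w(L)/\dot h(L)>0,\qquad \alpha:=\bar w-\beta h(L),\qquad
z(t):=y(t)-\alpha\xi(t)-\beta\exp(At)e^1 .
\]
Then $\dot z=Az$, and $z_n=\xi_n(w-\alpha-\beta h)$ has a double zero at $L$, so
$\Pi z(L)=0$. For $j\ge2$ we have $z_j(0)=(w_j(0)-\alpha)\xi_j(0)$.
By~\eqref{eq:wmono}, $s^-(z(0))\le2$, and equality requires the sign pattern
$(-,+,-)$.

Unless $z\equiv0$, Lemma~\ref{lem:vdp} shows that both sign changes are present
throughout $[0,L)$. It then also shows that $z_n$ has no zero in $(0,L)$, and that
$z_n<0$ there. In either case,
\be\label{eq:tangent}
w(t)\le\bar w-\beta\bigl(h(L)-h(t)\bigr)\le\bar w,\qquad t\in[0,L].
\ee
The condition $\xi_n(L)=\xi_n(0)$ means that $\int_0^Lw\,dt=0$.
Integrating~\eqref{eq:tangent} and using Lemma~\ref{lem:h} yields
\be\label{eq:one}
L\bar w\ge\beta\int_0^Lt\dot h\,dt
\ge\beta\,\frac{L\dot h(L)}{h(L)}\int_0^Lh\,dt
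=L\dot w(L)\int_0^L\frac{h(t)}{h(L)}\,dt .
\ee
By~\eqref{eq:tangent}, $\xi_n(L)/\xi_n(t)\ge e^{-\bar w(L-t)}$. By log-concavity,
$S_n(t)\le S_n(L)e^{-\sigma(L-t)}$. Therefore
\begin{align*}
K(L)\int_0^L\frac{h(t)}{h(L)}\,dt
&\ge\int_0^LK(t)e^{-\bar w(L-t)}dt\\
&=S_n(L)-\bar w\int_0^LS_n(t)e^{-\bar w(L-t)}dt\\
&>S_n(L)\Bigl(1-\frac{\bar w}{\bar w+\sigma}\Bigr)=\frac{K(L)}{\bar w+\sigma}.
\end{align*}
Combining this with~\eqref{eq:one} gives $\dot w(L)/\bar w<\bar w+\sigma$, which
is~\eqref{eq:key}.

\noindent{\sl Step 2.} Let $r_j:=y_j(L)/S_j(L)>0$. Since
$\dot y_n=y_{n-1}-a_ny_n$ and $\dot S_n=S_{n-1}-a_nS_n$,
inequality~\eqref{eq:key} says that $r_{n-1}<r_n$.

For $r>0$, the vector $(-r,\,y-rS)\in\R^{n+1}$ solves an open chain whose first
rate is zero. It has at most two sign changes at time $0$, and hence at time $L$.
As $r$ is arbitrary, it follows that $r_j\ge\min\{r_i,r_l\}$ whenever $i<j<l$.
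Taking $j=n-1$ shows that $r_n$ is the largest ratio. Taking $l=n$ then gives
$r_1\le\dots\le r_{n-1}<r_n$. The entries of $S(L)\wedge y(L)$ are
$S_i(L)S_j(L)(r_j-r_i)$, and the proposition follows.\done

\subsection{Existence and shape of periodic solutions}

The Poincar\'e--Bendixson theorem of~\cite{mps} requires smooth and strictly
monotone couplings. We obtain the part that we need by the method of Fiedler and
Mallet-Paret~\cite{fmp}.

\begin{Proposition}\label{prop:pb}
\begin{enumerate}[(1)]
\item If $0\notin\omega(x)$, then $\omega(x)$ contains a nonconstant periodic
orbit.
\item Let $k>k_0$, and let $x$ be a slow periodic solution with minimal period
$2H$. Then $x(t+H)=-x(t)$. The function $x_n$ has exactly two critical points per
period, both nondegenerate, and $\max x_n>1$.
\end{enumerate}
\end{Proposition}

{\sl Proof of Prop.~\ref{prop:pb}.}
Let $\bar x$ be a solution in a minimal subset of $\omega(x)$. Then $\bar x_n$ has
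arbitrarily large zeros. Indeed, if $\bar x_n>0$ for all large $t$, then the input
to the chain is negative, so $\bar x_n\to0$ and then $\bar x\to0$. The case
$\bar x_n<0$ is symmetric.

Fix $\tau\in\R$ and $\epsilon\in\{-1,0,1\}$, and let
$d(t):=\bar x(t)-\epsilon\bar x(t+\tau)$. We claim that
\be\label{eq:claim}
\text{either } d\equiv0,\quad\text{or } \Pi d(t)\ne0\text{ for all }t .
\ee
Suppose that $d\not\equiv0$ and $\Pi d(t_0)=0$. The function $d$ is a limit of
forward translates of $x(t)-\epsilon x(t+\tau)$. The latter is a difference of two
solutions, so $N$ is eventually equal to a constant $N_\infty$ along it. By
Lemmas~\ref{lem:vdp}(3) and~\ref{lem:basic}(2), there is a $t_1>t_0$ at which $d$
has no zero entry. Then
\[
N_\infty=N(d(t_1))\le N(d(t_0))\le N(d(t_0-1))-2\le N_\infty-2 .
\]
This contradiction proves~\eqref{eq:claim}.

Consider the planar curve $\gamma:=(\bar x_n,\dot{\bar x}_n)$, which is an
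invertible linear image of $\Pi\bar x$. By~\eqref{eq:claim} with $\epsilon=0$, it
avoids the origin. Hence it crosses the half-line $\{0\}\times(0,\infty)$
infinitely often, transversally and always in the same direction. If $\bar x$ were
not periodic, then $\gamma$ would be injective, by~\eqref{eq:claim} with
$\epsilon=1$. The Jordan curve theorem would make the successive crossing points
strictly monotone, contradicting the recurrence of $\bar x$. This proves~(1).

For~(2), take $\bar x=x$. Now $\gamma$ is a Jordan curve. Since
$N(\dot x)\equiv1$, Lemma~\ref{lem:vdp}(2) shows that the critical points of $x_n$
are nondegenerate. At a noncritical level, $\gamma$ crosses the corresponding
vertical line to the right in the upper half-plane, and to the left in the lower
one. Adjacent crossings of a line by a Jordan curve have opposite directions. Thus,
$x_n$ attains each such level at most twice per period, so it has only two critical
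points.

The Jordan curves $\gamma$ and $-\gamma$ both surround the origin and enclose the
same area, so they meet. By~\eqref{eq:claim} with $\epsilon=-1$, we have
$x(t+\tau)=-x(t)$ for some $\tau\in(0,2H)$, and necessarily $\tau=H$. Finally, if
$|x_n|\le1$ at all times, then $|\ell'\dot x|$ would grow exponentially
by~\eqref{eq:ell}.\done

The next lemma uses the cyclic variation diminishing property in the time
variable, in the form of Rolle's theorem on the circle (cf.~\cite{karlin}).

\begin{Lemma}\label{lem:shape}
Let $k>k_0$, and let $x$ be a slow periodic solution. Then each of the functions
$|x_1|,\dots,|x_n|$ and $|\dot x_2|,\dots,|\dot x_n|$ is log-concave on every
interval on which it does not vanish.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:shape}.}
Let $v$ be either $x$ or $\dot x$, and fix $\rho\in\R$. Let $g_j:=(D-\rho)v_j$ and
$g_0:=(D+a_1)g_1$, so that $g_{j-1}=(D+a_j)g_j$ for $j=1,\dots,n$. These functions
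are periodic and piecewise analytic, except that for $v=\dot x$ the function $g_1$
has jumps and $g_0$ includes point masses. Let $Z(g)$ be the number of sign changes
of $g$ around one period.

Choose $Z(g_j)$ points in a period at which $g_j$ alternates in sign. The increments
of $e^{a_jt}g_j$ between consecutive points also alternate, so
\be\label{eq:rolle}
Z(g_j)\le Z(g_{j-1}).
\ee
Suppose in addition that $g_j$ does not change sign on an interval $[t_1,t_3]$, is
nonzero at both ends, and vanishes at an interior point $t_2$. We may take $t_1$ as
one of the chosen points. Adding $t_2$ and $t_3$ produces two more alternating
increments, so in this case~\eqref{eq:rolle} is strict.

We now show that $Z(g_0)\le Z(g_n)$. When $|x_n|<1$ we have $g_0=-kg_n$. Consider a
maximal interval on which $x_n\ge1$, and let $t_*$ be the maximum point of $x_n$ in
it. If $v=x$, then $-g_0/k=-\rho$ on this interval, and
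$g_n(t_*)=-\rho x_n(t_*)$. If $v=\dot x$, then on this interval $-g_0/k$ consists
of two point masses $-|\dot x_n|$ at the ends, and $g_n(t_*)=\ddot x_n(t_*)<0$. In
both cases $-g_0$ has the sign of $g_n(t_*)$. The intervals on which $x_n\le-1$ are
symmetric. Thus, $Z(g_0)\le Z(g_n)$, and~\eqref{eq:rolle} is an equality for all
$j$ and $\rho$.

Let $v_j$ be one of the functions in the lemma. On a maximal interval where
$v_j\ne0$, the function $\dot v_j/v_j$ is continuous, and unbounded below near the
right end. If it is not nonincreasing, then there is an interval $[t_1,t_3]$ on
which its maximum $\rho$ is attained only at interior points. For this $\rho$,
inequality~\eqref{eq:rolle} is strict, a contradiction.\done

\subsection{Stability of slow periodic solutions}

\begin{Theorem}\label{thm:stab}
Let $k>k_0$. Every slow periodic solution of~\eqref{eq:sys} has $n-1$ Floquet
multipliers in the open unit disc, and is thus exponentially orbitally stable.
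\end{Theorem}

{\sl Proof of Thm.~\ref{thm:stab}.}
By Prop.~\ref{prop:pb}, we may choose the time origin so that $x_n>1$ on $(0,L)$
and $|x_n|<1$ on $(L,H)$. Let $t_*\in(0,L)$ be the maximum point of $x_n$, and let
$y:=-\dot x$. The coefficient $c$ of the variational equation is $H$-periodic. It
equals $0$ on $[0,L]$ and $k$ on $(L,H)$.

\noindent{\sl Step 1: The two leading multipliers.}
Let $M:=-\Phi(H,0)$, with eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_n|$. The
monodromy matrix is $M^2$. Since $M^{(2)}\gg0$, Perron's theorem gives
$\mu:=\lambda_1\lambda_2>0$ and $|\lambda_2|>|\lambda_3|$. It also shows that the
invariant plane of $M'$ for $\lambda_1,\lambda_2$ has a basis $p(0),q(0)$ with
$p(0)\wedge q(0)\gg0$. Extend these vectors to solutions of the adjoint equation
$\dot u=-A_c'u$, and let $\mathcal V$ be the span of the two solutions. Then
\[
\Omega(t):=p(t)\wedge q(t)\gg0\ \text{ on }[0,H],\qquad \Omega(H)=\Omega(0)/\mu .
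\]
We have $M\dot x(0)=\dot x(0)$, and by Lemma~\ref{lem:wedge} the vector $\dot x(0)$
is not orthogonal to this plane. Hence $\{\lambda_1,\lambda_2\}=\{1,\mu\}$. It
remains to prove that $\mu<1$.

\noindent{\sl Step 2: Reduction to an integral.}
The products $p'\dot x$ and $q'\dot x$ are constant. Let
$u:=(p'\dot x)q-(q'\dot x)p\in\mathcal V$, so that
\be\label{eq:u}
u'v=\langle\Omega,v\wedge y\rangle\quad\text{for all }v\in\R^n .
\ee
Let $m:=-u'x=\langle\Omega,x\wedge\dot x\rangle$. On $[0,L]$ we have
$\dot x=A_cx-ke^1$, so $\dot m=ku_1$. On $(L,H)$ we have $\dot x=A_cx$, so $m$ is
constant. Also, $m(0)=\mu\,m(H)$. Therefore
\be\label{eq:mu}
(1-\mu)\,m(H)=k\int_0^Lu_1\,dt .
\ee

We claim that $m(H)>0$. Pick a time in $(L,H)$ at which $\dot x$ has no zero entry.
Let $x_0:=-kx_n$ and $\theta_j:=x_j/\dot x_j$, so $\theta_0=\theta_n$. By
Lemma~\ref{lem:shape},
\[
0\le\dot x_j^2-x_j\ddot x_j=\dot x_{j-1}\dot x_j(\theta_{j-1}-\theta_j),
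\qquad j=1,\dots,n.
\]
The sequence $\dot x_0,\dots,\dot x_n$ has exactly one sign change, say after entry
$l$. Thus,
\[
\theta_{l+1}\ge\dots\ge\theta_n=\theta_0\ge\dots\ge\theta_l .
\]
It follows that $(x\wedge\dot x)_{ij}=\dot x_i\dot x_j(\theta_i-\theta_j)\ge0$ for
all $i<j$. If $x\wedge\dot x$ were zero, then $x$ would be an eigenvector of $A_k$,
and $x_n$ could not change sign on $(L,H)$. This proves the claim.
By~\eqref{eq:mu}, it is now enough to show that $\int_0^Lu_1\,dt>0$.

\noindent{\sl Step 3: Positivity on a subinterval.}
Let $t_1$ be the first time in $[0,t_*)$ at which $\ddot x_n\le0$. Let
$t_2\in(t_*,L]$ satisfy $x_n(t_2)=x_n(t_1)$. We show that
\be\label{eq:sub}
\int_{t_1}^{t_2}u_1\,dt>0 .
\ee
Let $\xi:=x-kA^{-1}e^1$. This is a periodic solution of
$\dot\xi=A\xi+k(1-\sat(x_n))e^1$, so $\xi\gg0$. On $[0,L]$ it satisfies
$\dot\xi=A\xi=-y$. We verify~\eqref{eq:wmono} at time $t_1$.

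On $[0,L]$ we have $y_1=a_1\xi_1>0$, so every $y_j$ has only isolated zeros there.
Pick a time in $(t_1,t_*)$ at which no $y_j$ vanishes. Then
$y_1,\dots,y_l>0$ and $y_{l+1},\dots,y_n<0$ for some $l$. Let
$\rho_j:=\dot y_j/y_j$. By Lemma~\ref{lem:shape}, $\rho_n\le0$ and
$\dot\rho_j=(y_{j-1}/y_j)(\rho_{j-1}-\rho_j)\le0$ for $j\ge2$. Hence
\[
\rho_1\le\dots\le\rho_l,\qquad \rho_{l+1}\le\dots\le\rho_n\le0 .
\]
The ratios $w_j=y_j/\xi_j$ satisfy
\be\label{eq:wdot}
w_j(\rho_j+w_j)=\dot w_j=\frac{\xi_{j-1}}{\xi_j}(w_{j-1}-w_j),\qquad j\ge2 .
\ee
For $j>l$, both factors on the left are negative. For $j\le l$, the first $j$
entries of $\rho_jy-Ay$ are nonnegative. Multiplying by the nonnegative lower
triangular matrix $-A^{-1}$ gives $\rho_j\xi_j+y_j\ge0$, so both factors are
nonnegative. Thus,~\eqref{eq:wdot} gives $w_1\ge\dots\ge w_n$. By continuity, this
also holds at $t_1$.

Prop.~\ref{prop:chain} now applies on $[t_1,t_2]$. Using~\eqref{eq:u},
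\[
\int_{t_1}^{t_2}u_1\,dt=u(t_2)'S(t_2-t_1)
=\langle\Omega(t_2),S(t_2-t_1)\wedge y(t_2)\rangle>0 .
\]
The proposition also gives $y(t_2)\gg0$. Hence $y(L)\gg0$, and $u_1(L)>0$
by~\eqref{eq:u}.

\noindent{\sl Step 4: Reflection in time.}
We have $P(D)\dot x_n+c\,\dot x_n=0$ and $c(L-t)=c(t)$. Therefore
\[
\tilde u_1(t):=\dot x_n(L-t),\qquad \tilde u_{j+1}:=(a_j-D)\tilde u_j
\]
defines a solution of the adjoint equation. It satisfies
$\tilde u(H)=-\tilde u(0)$, that is, $M'\tilde u(0)=\tilde u(0)$. By Step~1,
$\tilde u\in\mathcal V$. Since $x_n(0)=x_n(L)$,
\be\label{eq:zero}
\int_0^L\tilde u_1\,dt=0 .
\ee
We claim that
\be\label{eq:refl}
\int_{t_1}^{t_2}\tilde u_1\,dt=x_n(L-t_1)-x_n(L-t_2)\le0 .
\ee
If $t_1=0$, this is~\eqref{eq:zero}. If $t_1>0$, then $\ddot x_n(t_1)=0$, and by
Lemma~\ref{lem:shape} the function $\dot x_n$ is nondecreasing on $[t_*-H,t_1]$.
Thus, $\dot x_n\ge\dot x_n(0)>0$ on $[0,t_1]$, whereas
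$|\dot x_n(t)|=\dot x_n(t-H)\le\dot x_n(0)$ on $[t_*,L]$. It follows that
\[
t_1\dot x_n(0)\le x_n(t_1)-1=x_n(t_2)-1\le(L-t_2)\dot x_n(0).
\]
Hence $t_2\le L-t_1$, so $x_n(L-t_1)\le x_n(t_2)=x_n(t_1)$. Also, $L-t_2$ lies
between $t_1$ and $L-t_1$. As $x_n$ is unimodal on $[0,L]$, we get
$x_n(L-t_2)\ge x_n(L-t_1)$. This proves~\eqref{eq:refl}.

\noindent{\sl Step 5: Conclusion.}
Let $u^+:=p_1(L)q-q_1(L)p\in\mathcal V$. The first entry of $u^+(L)$ is zero and
the others are positive. Therefore
\[
u^+_1(t)=u^+(L)'\exp(A(L-t))e^1>0,\qquad t\in[0,L).
\]
Since $\tilde u_1(L)=\dot x_n(0)>0$, the solutions $u^+$ and $\tilde u$ form a
basis of $\mathcal V$. Write $u=\alpha u^++\beta\tilde u$. Then
$\beta=u_1(L)/\tilde u_1(L)>0$. Now~\eqref{eq:sub} and~\eqref{eq:refl} force
$\alpha>0$, and~\eqref{eq:zero} gives
\[
\int_0^Lu_1\,dt=\alpha\int_0^Lu_1^+\,dt>0 .
\]
Thus, $\mu<1$. The return map to a transversal section is $C^1$, so the orbit is
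exponentially stable.\done

\subsection{Global convergence}

{\sl Proof of Thm.~\ref{thm:main}.}
Suppose first that $k<k_0$. The origin is asymptotically stable. If some solution
does not converge to it, then Prop.~\ref{prop:pb} yields a nonconstant periodic
solution $x$. Span its orbit by a surface $\Sigma$. By Stokes' theorem, the
integral of $dx_{n-1}\wedge dx_n$ over $\varphi_t(\Sigma)$ equals
$\oint x_{n-1}\,dx_n=\oint\dot x_n^2\,dt>0$ for every $t$. But the area of
$\varphi_t(\Sigma)$ tends to zero by~\eqref{eq:bounds}, a contradiction.

From here on $k>k_0$. Let
\[
C:=\{b\in\R^n\setminus\{0\}:\ s^-(f(b))\le1\}.
\]
By Lemma~\ref{lem:vdp}, $C$ is forward invariant. Also, $C\cup\{0\}$ is closed.
Consider a solution in $C$. While $|x_n|<1$, the quantity $|\ell'\dot x|$ is
positive and increasing. When $|x_n|\ge1$, it is bounded away from zero,
by~\eqref{eq:ell} and Lemma~\ref{lem:basic}(1). Hence $0\notin\omega(x)$. By
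Prop.~\ref{prop:pb}, $\omega(x)$ contains a periodic orbit, which is slow because
it lies in $C$. By Thm.~\ref{thm:stab}, the solution converges to this orbit.

Thus, $C$ is covered by the basins of the slow periodic orbits. These basins are
open and disjoint, and each of them meets $C$. The set
$\{z\ne0:s^-(z)\le1\}$ is connected. Indeed, each of its points can be joined
within it by a segment to $e^1$ or to $-e^1$, and both of these can be joined to
$e^n$. Since $f$ is a homeomorphism, $C$ is connected. Hence there is exactly one
slow periodic orbit $\Gamma$. At some point of $\Gamma$ the vector $f$ has no zero
entry, so every solution that converges to $\Gamma$ enters $C$. This proves
(1)--(3), and shows that the basin is open.

To prove~(4), associate with every solution the vectors $v^i(t):=\Phi(t,0)e^i$,
$i=1,2$, and $\zeta:=v^1\wedge v^2\ge0$. By Lemma~\ref{lem:basic}(4), for large $t$
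the entries of $\zeta(t)$ are positive and their ratios are bounded. We compare two
estimates on the growth of $\zeta$.

\noindent{\sl Step 1.} For almost every initial condition,
\be\label{eq:subexp}
\limsup_{t\to\infty}\,t^{-1}\log|\zeta(t)|\le0 .
\ee
Let $Q$ be a square in a plane parallel to $e^1$ and $e^2$. The difference of two
distinct solutions starting in $Q$ has $N=1$ for all $t\ge0$. By
Lemma~\ref{lem:vdp}(2), the map $\Pi\varphi_t$ is injective on $Q$ for $t>0$. Its
Jacobian determinant is $\zeta_{n-1,n}(t)$, and its image is bounded uniformly in
$t$. Hence $\int_Q\zeta_{n-1,n}(t)$ is bounded, and
$\sum_{i\ge1}i^{-2}\zeta_{n-1,n}(i)<\infty$ almost everywhere on $Q$. Since the
coefficients in~\eqref{eq:comp} are bounded, this gives~\eqref{eq:subexp} almost
everywhere on $Q$. Now apply Fubini's theorem.

\noindent{\sl Step 2.} Inequality~\eqref{eq:subexp} fails for every nonzero
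solution that never enters $C$. For such a solution, $s^-(\dot x(t))\ge2$ for all
$t$. Let $\eta:=\dot x\wedge v^i$. Both $\eta$ and $\zeta$ solve~\eqref{eq:comp}.
For large $t$, the ratios of their corresponding entries at time $t+\tau$ are
convex combinations of these ratios at time $t$. By Lemma~\ref{lem:basic}(4), the
weights are bounded away from zero. Thus, the smallest interval containing the
ratios shrinks exponentially. This interval contains zero, since otherwise
$\pm\eta\gg0$, and Lemma~\ref{lem:wedge} would give $s^-(\dot x)\le1$. Hence there
are $C_1,\kappa>0$ such that, for large $t$,
\[
|\dot x\wedge v^i|\le C_1e^{-\kappa t}|\zeta|,\qquad i=1,2 .
\]
For large $t$, the planes spanned by $v^1(t)$ and $v^2(t)$ lie in a compact family
of planes whose nonzero vectors satisfy $s^+\le1$. The vector $\dot x$ lies in the
closed set $\{s^+\ge2\}$, so its angle with these planes is bounded away from zero.
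Multiplying the two estimates and using $|\zeta|\le|v^1||v^2|$ gives
\[
|\dot x(t)|^2\le C_2e^{-2\kappa t}|\zeta(t)| .
\]
This contradicts~\eqref{eq:subexp} unless $\dot x\to0$. In that case $x\to0$, so
$c=k$ eventually. Then the positive quantity
$\langle\re\ell\wedge\im\ell,\zeta\rangle$ grows like $e^{2t\re\lambda}$,
and~\eqref{eq:subexp} again fails.

The two steps show that almost every solution enters $C$, which proves~(4).\done

We end with two applications. The first closes a time-invariant TPDS into a ring.

\begin{Corollary}\label{cor:tpds}
Let $n\ge3$, let $B\in\M^+$ be Hurwitz, and let $g>0$. Suppose that
$B-g\,e^1(e^n)'$ has an eigenvalue with a positive real part. Then
$\dot x=Bx-g\sat(x_n)e^1$ has an exponentially orbitally stable periodic orbit that
attracts almost every solution.
\end{Corollary}

{\sl Proof of Corollary~\ref{cor:tpds}.}
The matrix $B$ is diagonally similar to a symmetric matrix, so its eigenvalues are
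real and negative. Furthermore,
\[
(e^n)'(sI-B)^{-1}e^1=\frac{b_{21}b_{32}\cdots b_{n,n-1}}{\det(sI-B)} .
\]
Minimal realizations of the same transfer function are similar. Hence the system is
linearly equivalent to~\eqref{eq:sys}, and the instability assumption gives
$k>k_0$.\done

This covers the phase-shift oscillator made of an ideal saturating inverting
amplifier and a low-pass RC ladder, with any number of sections and any component
values.

\begin{Example}
Consider the piecewise-linear Goodwin model
\[
\dot z_1=\frac V2\Bigl(1-\sat\frac{z_n-\theta}{d}\Bigr)-a_1z_1,\qquad
\dot z_j=b_jz_{j-1}-a_jz_j,\quad j=2,\dots,n,
\]
with positive parameters and rates in any order. Suppose that the equilibrium lies
at the center of the repression ramp, that is, $Vb_2\cdots b_n=2\theta P(0)$. An
affine change of coordinates gives~\eqref{eq:sys} with $k=P(0)\theta/d$. If
$P(0)\theta/d<k_0$, then every solution converges to the equilibrium. If
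$P(0)\theta/d>k_0$, then almost every solution converges to one and the same limit
cycle.
\end{Example}

\section{Conclusions}\label{sec:conc}

For a chain of first-order lags with saturated negative feedback, the cyclic
variation diminishing property leads to much more than the existence of
oscillations. Once the gain exceeds its critical value, the period and the waveform
that are eventually observed are the same for almost all initial conditions. This
holds in every dimension and for all time constants.

The proof uses two features of the saturation. Its slope takes only the values $0$
and $1$, so the variational equation alternates between an open chain and a
constant ring. It is also odd, which yields the half-period symmetry behind the
reflection argument. We have not proved the analogous statement for smooth
sigmoids, such as the Hill function of the original Goodwin model. Asymmetric
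saturations, loops with a delay and rings with several nonlinear links are also not
covered. It would be interesting to count the periodic orbits that are not slow,
and those of the corresponding rings with positive feedback.

\begin{thebibliography}{99}

\bibitem{smillie} J. Smillie, ``Competitive and cooperative tridiagonal systems of
differential equations,'' \emph{SIAM J. Math. Anal.}, vol.~15, 1984.

\bibitem{schwarz} B. Schwarz, ``Totally positive differential systems,''
\emph{Pacific J. Math.}, vol.~32, 1970.

\bibitem{ms} M. Margaliot and E. D. Sontag, ``Revisiting totally positive
differential systems: A tutorial and new results,'' \emph{Automatica}, vol.~101,
2019.

\bibitem{cvdds} T. Ben Avraham, G. Sharon, Y. Zarai, and M. Margaliot, ``Dynamical
systems with a cyclic sign variation diminishing property,'' arXiv:1807.02779,
2018.

\bibitem{mps} J. Mallet-Paret and H. L. Smith, ``The Poincar\'e--Bendixson theorem
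for monotone cyclic feedback systems,'' \emph{J. Dynam. Differential Equations},
vol.~2, 1990.

\bibitem{wm} E. Weiss and M. Margaliot, ``A generalization of linear positive
systems with applications to nonlinear systems: Invariant sets and the
Poincar\'e--Bendixson property,'' \emph{Automatica}, vol.~123, 2021.

\bibitem{wyz} Y. Wang, J. Yao, and Y. Zhang, ``Prevalent behavior and almost sure
Poincar\'e--Bendixson theorem for smooth flows with invariant $k$-cones,''
arXiv:2202.13128, 2022.

\bibitem{htw} S. Hastings, J. Tyson, and D. Webster, ``Existence of periodic
solutions for negative feedback cellular control systems,'' \emph{J. Differential
Equations}, vol.~25, 1977.

\bibitem{ilw} A. F. Ivanov and B. Lani-Wayda, ``The strong unstable manifold and
periodic solutions in differential delay equations with cyclic monotone negative
feedback,'' arXiv:2408.06548, 2024.

\bibitem{kgm} R. Katz, G. Giordano, and M. Margaliot, ``Instability of equilibrium
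and convergence to periodic orbits in strongly 2-cooperative systems,''
arXiv:2503.09155, 2025.

\bibitem{mfs} F. A. Miranda-Villatoro, F. Forni, and R. Sepulchre, ``Analysis of
Lur'e dominant systems in the frequency domain,'' arXiv:1710.01645, 2017.

\bibitem{hastings} S. P. Hastings, ``On the uniqueness and global asymptotic
stability of periodic solutions for a third order system,'' \emph{Rocky Mountain J.
Math.}, vol.~7, 1977.

\bibitem{gp} L. Glass and J. S. Pasternack, ``Stable oscillations in mathematical
models of biological control systems,'' \emph{J. Math. Biol.}, vol.~6, 1978.

\bibitem{fg} E. Farcot and J.-L. Gouz\'e, ``Periodic solutions of piecewise affine
gene network models with non uniform decay rates: The case of a negative feedback
loop,'' \emph{Acta Biotheor.}, vol.~57, 2009.

\bibitem{cao} Y. Cao, ``Uniqueness of periodic solution for differential delay
equations,'' \emph{J. Differential Equations}, vol.~128, 1996.

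\bibitem{gmd} J. M. Gon\c{c}alves, A. Megretski, and M. A. Dahleh, ``Global
stability of relay feedback systems,'' \emph{IEEE Trans. Automat. Control},
vol.~46, 2001.

\bibitem{ssg} A. A. Salinas-Varela, G.-B. Stan, and J. Gon\c{c}alves, ``Global
asymptotic stability of the limit cycle in piecewise linear versions of the Goodwin
oscillator,'' in \emph{Proc. 17th IFAC World Congress}, 2008.

\bibitem{muldowney} J. S. Muldowney, ``Compound matrices and ordinary differential
equations,'' \emph{Rocky Mountain J. Math.}, vol.~20, 1990.

\bibitem{massera} J. L. Massera, ``Sur un th\'eor\`eme de G. Sansone sur
l'\'equation de Li\'enard,'' \emph{Boll. Un. Mat. Ital.}, vol.~9, 1954.

\bibitem{karlin} S. Karlin, \emph{Total Positivity, Vol.~I}. Stanford University
Press, 1968.

\bibitem{lm} Y. Li and J. S. Muldowney, ``On Bendixson's criterion,''
\emph{J. Differential Equations}, vol.~106, 1993.

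\bibitem{sanchez} L. A. Sanchez, ``Global asymptotic stability of the Goodwin
system with repression,'' \emph{Nonlinear Anal. Real World Appl.}, vol.~10, 2009.

\bibitem{fmp} B. Fiedler and J. Mallet-Paret, ``A Poincar\'e--Bendixson theorem for
scalar reaction diffusion equations,'' \emph{Arch. Rational Mech. Anal.}, vol.~107,
1989.

\end{thebibliography}
\end{document}
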